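# On the number of moves needed to tighten curves on orientable surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract**

Chang, Erickson, Letscher, de Mesmay, Schleimer, Sedgwick, Thurston and Tillmann (SODA 2018, 121) proved that a closed curve with $n$ double points on an orientable surface can be put in minimal position by $O(n^4)$ homotopy moves, and that $\Omega(n^2)$ moves are sometimes necessary. They left the true order open. We prove that $O(n^2)$ moves always suffice, with a constant independent of the surface. The same holds for systems of curves.

MSC: primary 57K20, secondary 68U05.

Keywords: Surfaces; Homotopy moves; Minimal position.

## 1. Introduction.

A generic homotopy of curves on a surface is a sequence of local moves, the shadows of the Reidemeister moves. Hass and Scott [7] and de Graaf and Schrijver [5] proved that minimal position can be reached by moves that create no double points, but gave no polynomial bound on their number.

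Chang and Erickson [1] found the exact order $n^{3/2}$ for a plane curve with $n$ double points. For a curve homotopic to a simple one, $O(n^2)$ moves suffice, by a theorem of Hass and Scott [6] and Steinitz's method of emptying bigons.

For arbitrary curves, Chang et al. [2] proved a lower bound $\Omega(n^2)$ on the annulus and in positive genus. Their upper bounds are $O(n^4)$ in general, and cubic, up to logarithms, on a fixed surface of negative Euler characteristic. Chang and de Mesmay [3] obtained polynomial bounds, again at least cubic, with moves that create no double points. The quadratic order has been the conjectured answer.

We prove it:

*On any orientable surface, a closed curve with $n$ double points can be put in minimal position by at most $Cn^2$ moves, where $C$ is an absolute constant.*

Our moves may increase the number of double points by a bounded factor. The stronger version of the problem, in which no increase is allowed, is not settled here.

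We start from two ideas in Le Donne's proof [8] of Turaev's conjecture in genus zero. The first is to look for a minimal curve *inside the image of the given one*, by exchanging arcs. It provides a minimal curve that meets the given curve only $O(n)$ times (Lemma 1). The second is to choose a simple subloop and to ask on which side of it the curve continues. It allows us to show that the two curves travel close together (Lemmas 2 and 3). We then replace one curve by the other in a single pass, in $O(n)$ steps of $O(n)$ moves each. Exchanges of arcs go back at least to [6], and the smoothing argument in Lemma 1 is due to Neumann-Coto [10].

## 2. Systems, moves and smoothings

Let $\Sigma$ be a compact oriented surface, possibly with boundary. The word *bounded* and the symbol $O$ refer to absolute constants.

A *system* is a finite family of closed curves in the interior of $\Sigma$. It is *generic* if it is immersed and its only multiple points are transversal double points. Its *size* is then the number of double points plus the number of curves. Two systems are *homotopic* if they are freely homotopic curve by curve. A generic system is *minimal* if no homotopic generic system has fewer double points.

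A *move* takes place in a disk that meets the system in one, two or three arcs. It creates or removes a kink, creates or removes a pair of double points, or passes an arc over a double point. Isotopies of $\Sigma$ are not counted. A move of a system induces a move or an isotopy of each subsystem.

A *smoothing* of a generic system is obtained by replacing some of its double points by two disjoint arcs, in either of the two ways.

The *hull* $S(f)$ of a generic system $f$ is a regular neighborhood of $f$ together with all disks in $\Sigma$ bounded by boundary circles of this neighborhood. Any disk in $\Sigma$ with boundary in $S(f)$ lies in $S(f)$, and the components of $S(f)$ are $\pi_1$-injective. A component containing $k$ double points has Euler characteristic at least $-k$.

We use the following result.

**(A)** (de Graaf and Schrijver [5]) *A generic system of non-contractible curves can be made minimal by moves none of which increases the number of double points.*

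**Lemma 1.**

*Let $f$ be generic of size $n$. There is a system $g$, minimal in $\Sigma$ and homotopic to $f$ inside $S(f)$, such that $f\cup g$ is generic of size at most $6n$.*

**Proof.** Let $f_0$ consist of the non-contractible curves of $f$, and let $f_0,\dots,f_k$ be a sequence given by (A). Each move takes place near a disk bounded by arcs of the current system, so the whole sequence can be performed in $S(f)$.

We show, by descending induction on $i$, that some smoothing of $f_i$ is minimal and homotopic to $f_k$ in $S(f)$. For $i=k$ take $f_k$ itself. Given such a smoothing of $f_{i+1}$, keep it unchanged outside the disk of the move. If the move removes one or two double points, smooth them so as to reproduce the arcs of $f_{i+1}$ in the disk.

Otherwise the disk contains a triangle. The given smoothing has no closed curve in the disk, so it consists there of three arcs pairing the six ends. Number the ends cyclically so that the corners of the triangle of $f_i$ are next to $12$, $34$ and $56$. At a corner we may keep the double point ($\times$), join the two neighboring ends ($c$), or use the other smoothing ($o$). We obtain:

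| choices | pairing | pairings obtained by rotation |
|---|---|---|
| $\times\times\times$ | $14,25,36$ | 1 |
| $o\times\times$ | $15,24,36$ | 3 |
| $o\,o\,\times$ | $15,23,46$ | 3 |
| $o\,o\,o$ | $16,23,45$ | 1 |
| $c\,o\,\times$ | $12,35,46$ | 3 |
| $c\,o\,o$ | $12,36,45$ | 3 |
| $c\,c\,o$ | $12,34,56$ | 1 |

All fifteen pairings occur, each with no closed curve and with exactly as many double points as linked pairs. Choosing the required pairing preserves the homotopy class and does not increase the number of double points. This completes the induction.

Push the resulting smoothing of $f_0$ slightly off $f$, and add a small isolated circle for each contractible curve of $f$. This is $g$. All double points of $f\cup g$ lie in small disks around the double points of $f$. Each such disk contains at most four arcs, which we draw so that any two cross at most once. $\diamond$

## 3. Monogons and bigons

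In this section a system may also contain arcs with their ends on the boundary.

A *monogon* of a generic system $\Gamma$ is an embedded disk bounded by a subarc going from a double point to itself. A *bigon* is an embedded disk bounded by two subarcs that have disjoint parameter intervals and join two distinct double points. Other parts of $\Gamma$ may run through the disk. Unlike those of [8], our monogons and bigons are embedded.

We call $\Gamma$ *clean* if it has neither. A subarc of a clean system that lies in an embedded disk is simple, since otherwise it contains a simple subloop.

**Lemma 2.**

*Let $\Gamma$ be a clean system on a compact connected oriented surface $F$. Let $I$ be an interval of $\partial F$ with ends not on $\Gamma$, or, if $F$ is not a disk, a boundary circle. Suppose that an arc $\alpha$ of $\Gamma$ is homotopic, with fixed ends, to a path in $I$. Then $I$ is isotopic, with fixed ends if it has any, to a simple arc or closed curve that meets $\Gamma$ fewer times than $I$ does.*

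**Proof.** First let $F$ be a disk and $I$ an interval, or $F$ an annulus and $I$ a circle.

If $\alpha$ is simple, it bounds a disk $E$ together with an interval $J\subset I$. A strand of $\Gamma$ entering $E$ through $\alpha$ must leave through $J$, since otherwise it forms a bigon with $\alpha$. Replacing $J$ by an arc parallel to $\alpha$, just outside $E$, saves at least two intersections.

If $\alpha$ is not simple, then $F$ is the annulus. Follow $\alpha$ until it first meets itself, at a point $x$. This part of $\alpha$ consists of a simple tail $t$ from $I$ to $x$ and a simple loop $c$ based at $x$. As there is no monogon, $c$ and $I$ bound an annulus, which contains $t$. The loop $c$ occupies two adjacent rays at $x$. Hence the continuation of $\alpha$ after $c$ enters this annulus too.

Cut this annulus along $t$. We get a disk $E$ with three sides: the circle $I$ cut open, the subarc $\sigma=t\cdot c$ of $\alpha$, and a second copy of $t$. Let $p$ and $k$ be the numbers of double points other than $x$ on $t$ and on $c$, and put $W=\sharp(I\cap\Gamma)$. The strands in $E$ have

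- $p+k+1$ ends on $\sigma$, one of them being the continuation of $\alpha$ at $x$;
- $p$ ends on the second copy of $t$;
- $W-1$ ends on $I$.

No strand has both ends on $\sigma$, for it would cut off a bigon embedded in $F$. So $p+k+1\le p+W-1$, that is, $k\le W-2$. A curve parallel to $c$, on the side away from $I$, meets $\Gamma$ exactly $k$ times, as required.

In general we use induction on the pair (genus, number of boundary circles), ordered lexicographically. Outside the two cases above there is a non-separating simple closed curve $w$, or a simple arc $w$ disjoint from $I$ that joins two different boundary circles. Choose $w$ to meet $\Gamma$ as few times as possible in its isotopy class, with fixed ends. Cutting along $w$ gives a simpler surface $F'$ with a clean system.

Lift $\alpha$ to the universal cover of $F$. The lifts of $w$ divide this cover into copies of the universal cover of $F'$, arranged as the vertices of a tree. The lift of $\alpha$ defines a closed walk in this tree. If the walk is not constant, it backtracks, so a subarc of $\alpha$ is homotopic in $F'$ into a copy of $w$. By induction this contradicts the choice of $w$. Hence $\alpha$ lies in $F'$ and is homotopic there into $I$, and induction applies again. $\diamond$

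**Lemma 3.**

*Let $\Gamma$ be a clean system of closed curves.*

1. *Let $w$ be a non-contractible simple closed curve meeting $\Gamma$ as few times as possible in its isotopy class. In the universal cover, a lift of a curve of $\Gamma$ crosses a lift of $w$ at most once.*
2. *Every contractible curve of $\Gamma$ is simple.*

**Proof.** A walk in a tree that uses an edge twice must backtrack. So if 1 fails, Lemma 2 applies to a component of the surface cut along $w$, and contradicts the choice of $w$.

For 2, cut successively along non-separating curves and arcs, each chosen with the fewest intersections, until a sphere or a disk remains. A contractible curve defines a closed walk in each of the corresponding trees. By the same argument it misses every cut. In a sphere or a disk, a curve without monogons is simple. $\diamond$

## 4. Triangulations and itineraries

Let $T$ be a simplicial triangulation of $\Sigma$ with $M$ triangles, and let $V$ be its set of interior vertices. The dual graph $X$ has a node for each triangle and an edge for each interior edge. It is a deformation retract of $\Sigma\setminus V$.

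We consider systems, not necessarily generic, that avoid the vertices and are transversal to the edges, and in which every curve meets an edge. The *itinerary* of such a system is the corresponding family of closed walks in $X$, with no cancellation performed. Its *load* is the largest number of times it crosses one edge.

A generic system is *$m$-fine* if its load is at most $m$ and each triangle contains at most $2m^2$ double points. Every itinerary of load at most $m$ belongs to an $m$-fine system: in each triangle draw simple arcs, any two of which cross at most once.

A loop in $\Sigma\setminus V$ has *depth at most $m$* if it is a product of conjugates of small circles around points of $V$, in either direction, each point being used at most $m$ times. The boundary of an embedded disk has depth at most $1$.

**Lemma 4.**

*Let $f$ and $g$ have load at most $m$. Suppose that $g$ is obtained by replacing a subpath $u$ of a curve of $f$ by a path $v$ with the same ends, where $uv^{-1}$ has depth at most $m$. Then any two $m$-fine systems with the itineraries of $f$ and $g$ are joined by at most $C_mM$ moves, through systems with at most $C_mM$ double points. Here $C_m$ depends only on $m$.*

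**Proof.** In this proof bounds may depend on $m$.

In a disk there are, up to isotopy, only finitely many generic systems with bounded numbers of arcs, closed curves and double points. So any two of them that are homotopic with fixed ends are joined by a bounded number of moves in the disk. We call such a replacement, in one triangle or two adjacent triangles, a *local change*.

One local change permutes at will the intersections on a given edge. Hence two fine systems with the same itinerary differ by one local change for each edge, followed by one for each triangle.

Each of the following two operations on an itinerary of bounded load also costs a bounded number of moves, and keeps the system fine with a bounded constant.

- Insert or delete a backtrack $ee^{-1}$. This is a local change.
- Replace the crossing of an edge $e$ by the crossings of all the other edges at an end $y\in V$ of $e$. A local change makes the given intersection the nearest one to $y$ on $e$, and an isotopy then slides it over $y$.

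By inserting backtracks, change $u$ into $(uv^{-1})v$. It remains to contract the loop $z=uv^{-1}$.

By van Kampen's lemma [9, Ch. V], the walk $z$ is the boundary of a contractible planar diagram whose faces correspond to some of the factors in the product expressing $z$. Every edge of the diagram lies on its boundary or on a face. So at most $4m$ of its edges lie over any one edge of $X$.

Collapse the diagram to its base point. While there is a face, remove a face together with one of its edges on the outer boundary. Then remove the leaves of the remaining tree. Each removal changes the boundary walk by one of our two operations, and the number of removals is the number of edges, at most $6mM$. The boundary walk always uses each edge of the diagram at most twice, so the total load never exceeds $9m$. $\diamond$

For the rest of this section and the next, $\Sigma$ is connected, $\chi(\Sigma)\ge -N$, and $\Gamma$ is a generic system of size at most $N$. For a curve $a$ of $\Gamma$, let $\ell(a)$ be one plus the number of its passages through double points. Thus $\sum_a\ell(a)\le 2N$.

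Divide a regular neighborhood of $\Gamma$ into squares: one around each double point, and three along each remaining arc or circle. The complementary surface has $O(N)$ components, boundary circles and handles. So we can extend this subdivision and refine it to a triangulation with $O(N)$ triangles, using a bounded number in each square. We obtain a triangulation in which

- $\Gamma$ is $m$-fine for a bounded $m$;
- each curve $a$ crosses edges $O(\ell(a))$ times;
- each arc between consecutive double points crosses an edge.

We call such a triangulation *adapted* to $\Gamma$.

**Lemma 5.**

*The system $\Gamma$ can be changed into a clean system of size at most $N$ by $O(N^2)$ moves, through systems with $O(N)$ double points.*

**Proof.** Take an adapted triangulation. If there is a monogon, delete its boundary loop. If there is a bigon, exchange its two sides and pull the curves apart at the two corners. These changes are one or two applications of Lemma 4, with bounded load and depth at most $1$. They cost $O(N)$ moves and lower the number of double points. Repeat, each time with a new adapted triangulation, at most $N$ times. $\diamond$

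## 5. Sliding one curve onto another

Let $G$ be a graph in a closed oriented surface, all of whose faces are disks, and give its edges positive weights. The *length* of a curve transversal to $G$ is the sum of the weights of the edges it crosses, counted with multiplicity. We use the tight octagonal decomposition of Colin de Verdière and Erickson.

**(B)** ([4]) *If the genus is at least two, there is a generic system of simple closed curves, transversal to $G$, that divides the surface into octagons meeting four at each vertex. Each of these curves is shortest in its free homotopy class, and each crosses every edge of $G$ at most $m_0$ times, where $m_0$ is an absolute constant.*

We call these curves *walls*.

**Lemma 6.**

*Let $\Gamma$ be clean, let $a,b$ be two homotopic curves of $\Gamma$, and let $\Gamma_0$ be a subsystem containing neither. Then $\Gamma_0\cup a$ can be changed into $\Gamma_0\cup b$ by $O(N\ell(a))$ moves, through systems with $O(N)$ double points.*

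**Proof.** Take an adapted triangulation $T$. It suffices to pass from $a$ to $b$ by $O(\ell(a))$ replacements as in Lemma 4, with bounded load and depth.

Suppose that $a$ is contractible. By Lemma 3, both curves bound embedded disks. Join them by a path $\lambda$ crossing each edge at most once. Then the sequence $a,\ a\lambda b\lambda^{-1},\ \lambda b\lambda^{-1},\ b$ has the required properties. From now on $a$ is not contractible.

Suppose that $\Sigma$ is a torus. Then $a$ and $b$ are homotopic to a power of a simple curve $w$, which we choose as in Lemma 3. A lift of $a$ and a lift of $w$ are invariant under a common translation, so one crossing would give infinitely many. Hence $a$ misses $w$, and so does $b$. They are therefore homotopic in the annulus $\Sigma\setminus w$. Remove a small disk around a point of $w\setminus\Gamma$ and choose $T$ anew. Thus we may assume that $\Sigma$ is not a torus.

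*The walls.* Glue a one-holed torus to each boundary circle of $\Sigma$. We get a closed surface $\Sigma'$ of genus at least two, in which $\Sigma$ is $\pi_1$-injective and $\Gamma'=\Gamma\cup\partial\Sigma$ is clean. Let $G$ be the graph formed by $\Gamma$ and the edges of $T$, with further edges in the added tori to make all faces disks.

Give weight $1$ to the edges of $G$ contained in $\Gamma'$, and weight $\varepsilon$ to the others. To choose $\varepsilon$, note that only finitely many homotopy classes contain a curve crossing each edge at most $m_0$ times. In each of them fix a curve with the fewest intersections with $\Gamma'$. Take $\varepsilon$ so small that the edges of weight $\varepsilon$ contribute less than $1$ to the length of every fixed curve. Then each wall given by (B) meets $\Gamma'$ as few times as possible in its class, and Lemma 3 applies to it.

As in [4], make every octagon a regular right-angled hyperbolic octagon. The universal cover of $\Sigma'$ becomes $\mathbb H^2$, with a tiling that does not depend on $\Sigma'$. The walls lift to geodesics, which we call *lines*. All distances below are hyperbolic.

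Every sufficiently long geodesic segment crosses a line transversally. By compactness modulo the symmetries of the tiling, there are absolute constants $D,\theta>0$ such that every segment of length $D$ crosses a line at an angle at least $\theta$.

*The two lifts.* Lift a homotopy from $a$ to $b$ in $\Sigma$. We get lifts $\tilde a,\tilde b$ lying in one component $\tilde\Sigma$ of the preimage of $\Sigma$, with the same deck transformation $h$ as period. Let $L$ be the axis of $h$.

By Lemma 3, each of the two lifts crosses each line at most once. They are therefore simple: a subloop could cross no line, so it would lie in an octagon and produce a monogon.

They also lie within a bounded distance $\rho$ of $L$. Indeed, let $x$ be a point far from $L$, and consider the perpendicular from $x$ to $L$. Its initial segment of length $D$ crosses a line at an angle at least $\theta$. If the distance from $x$ to $L$ exceeds a constant depending only on $D$ and $\theta$, this line separates $x$ from $L$ and from both ends of $L$. A lift through $x$ would cross it twice.

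*The connecting paths.* Call a line *steep* if it crosses $L$ at an angle at least $\theta$. The $h$-translates of a steep line are pairwise disjoint, because walls are simple. Take a maximal $h$-invariant family of pairwise disjoint steep lines. Number them $w_j$, $j\in\mathbb Z$, in their order along $L$, with $hw_j=w_{j+r}$.

Consecutive members cross $L$ at bounded distance from each other. In fact, every segment of $L$ of length $D$ meets a steep line; every steep line meets a member of the family; and two steep lines that meet cross $L$ at bounded distance.

Let $a_j$ and $b_j$ be the points where $\tilde a$ and $\tilde b$ cross $w_j$, and let $\lambda_j\subset w_j$ be the segment from $a_j$ to $b_j$. It lies in $\tilde\Sigma$, since $w_j$ crosses each lift of a circle of $\partial\Sigma$ at most once. Its length is bounded, so its projection runs a bounded number of times around one wall. Each edge of $T$ consists of a bounded number of edges of $G$. By (B), the projection of $\lambda_j$ has bounded load.

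For $0\le j\le r$, let $c_j$ be the closed curve in $\Sigma$ obtained by projecting
$$\tilde b[b_0,b_j]\cdot\lambda_j^{-1}\cdot\tilde a[a_j,a_r]\cdot\lambda_r .$$
It consists of a part of $b$, a part of $a$ and two connecting paths. Hence $\Gamma_0\cup c_j$ has bounded load. The curves $c_0$ and $c_r$ differ from $a$ and $b$ by a path followed by its inverse, which is a replacement of depth $0$.

For $i<j$, we pass from $c_i$ to $c_j$ by replacing $\lambda_i^{-1}\cdot\tilde a[a_i,a_j]$ with $\tilde b[b_i,b_j]\cdot\lambda_j^{-1}$. The loop formed by these two paths is a product of conjugates of
$$z_k=\tilde a[a_k,a_{k+1}]\cdot\lambda_{k+1}\cdot\tilde b[b_k,b_{k+1}]^{-1}\cdot\lambda_k^{-1},\qquad i\le k<j .$$

*The depth.* Let $\tilde V$ be the set of lifts of $V$ in $\tilde\Sigma$. The components of $\mathbb H^2\setminus\tilde\Sigma$ are topological half-planes, so we may compute in $\mathbb H^2\setminus\tilde V$ in place of $\tilde\Sigma\setminus\tilde V$.

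Let $K_k$ be the part of the closed $\rho$-neighborhood of $L$ between $w_k$ and $w_{k+1}$. Increasing $\rho$ slightly, we may assume that its boundary avoids $\tilde V$. It is a convex disk of bounded diameter. The two arcs of $\tilde a$ and $\tilde b$ in $z_k$ are simple arcs crossing this disk from $w_k$ to $w_{k+1}$. Push both to the same one of the other two sides of the disk. Each passes over every point at most once, and the resulting loop lies in an arc of $\partial K_k$.

So $z_k$ is a product of conjugates of circles around points of $\tilde V\cap K_k$, each used at most twice. Since $K_k$ meets a bounded number of octagons, it contains a bounded number of lifts of any one vertex. Thus the projection of $z_k$ has bounded depth.

The number $r$ may be much larger than $\ell(a)$ when the genus is large, so we group the indices. Call $k\in\{0,\dots,r-1\}$ *special* if $\tilde a[a_k,a_{k+1}]$ passes through a lift of a vertex of $G$. There are $O(\ell(a))$ special indices. Take as *blocks* the single special indices and the maximal runs of other indices. There are $O(\ell(a))$ blocks, and we make one replacement for each.

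It remains to bound the depth for a run. Its points $a_k$ project to distinct points of a single edge $e$ of $G$. Fix $y\in V$. If $K_k$ contains a lift of $y$, the wall covered by $w_k$ passes within bounded distance of $y$. Only a bounded number of walls do so, and each of them crosses $e$ at most $m_0$ times. Hence only a bounded number of indices in the run involve $y$, each a bounded number of times. The depth is therefore bounded, and Lemma 4 completes the proof. $\diamond$

## 6. The main result

**Theorem**

*There is an absolute constant $C$ with the following property. On any compact orientable surface, a generic system of closed curves of size $n$ can be made minimal by at most $Cn^2$ moves, through systems with at most $Cn$ double points.*

**Proof.** Let $f$ be the system, and take $g$ from Lemma 1. The components of $S(f)$ can be treated one at a time, and the sizes of the parts of $f$ in them add up to $n$. So we may work in a connected surface $S(f)$. Put $N=6n$. Then $\chi(S(f))\ge -N$, and $f\cup g$ has size at most $N$.

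By Lemma 5, $O(N^2)$ moves change $f\cup g$ into a clean system $f'\cup g'$ of size at most $N$. Restricting these moves to the two subsystems gives sequences of $O(N^2)$ moves from $f$ to $f'$ and from $g$ to $g'$.

Each curve of $f'$ is homotopic to the corresponding curve of $g'$. Replace them one after another, using Lemma 6 with $\Gamma=f'\cup g'$. At each stage the other curves of the current system form a subsystem $\Gamma_0$ of this same $\Gamma$. The number of moves from $f'$ to $g'$ is
$$O\Big(N\sum_{a\in f'}\ell(a)\Big)=O(N^2).$$

Finally, perform the moves from $g$ to $g'$ in reverse. We have gone from $f$ to the minimal system $g$ in $O(n^2)$ moves, and every intermediate system has $O(n)$ double points. $\diamond$

Together with the lower bound of [2], this shows that the worst-case number of moves needed to tighten a curve with $n$ double points is $\Theta(n^2)$ on every orientable surface of positive genus.
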